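\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Jbar}{\overline{J}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\title{Stable maps, traces, and the multiplicity of the $\delta$-constant stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an integral projective curve over $\CC$ whose singularities are planar. Zhao recently compared the multiplicity of its $\delta$-constant stratum with the lengths of two moduli spaces of stable maps. We give an elementary proof of both of his theorems. The structure theory of the stratum and the smoothness criterion for compactified Jacobians are replaced by one trace computation, and no intersection theory is needed.
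\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an integral projective curve over $\CC$ whose singularities are planar. Write $g_a$ for its arithmetic genus, $\nu\colon\widetilde C\to C$ for its normalization, and $g$ for the genus of $\widetilde C$. In the smooth base $B$ of a versal deformation of $C$, the curves of geometric genus $g$ form a reduced closed subscheme $B^\delta$, the $\delta$-constant stratum. This note is about its Hilbert--Samuel multiplicity $m([C],B^\delta)$.

For $C$ rational, Fantechi--G\"ottsche--van Straten \cite[Theorem 1]{FGS} identified this number with the Euler characteristic of the compactified Jacobian $\Jbar_C$. They also asserted \cite[Theorem 2]{FGS} that, in any genus,
\begin{equation}\label{star}\tag{*}
m([C],B^\delta)=\len M_g(C,[C]),
\end{equation}
where $M_g(C,[C])$ is the moduli space of genus $g$ stable maps of degree one to $C$. Oblomkov--Yun \cite[Section 7.2]{OY} found counterexamples. Zhao \cite{Z} then determined when \eqref{star} is true, and how to repair it.

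\begin{theorem}[Zhao; Theorem \ref{thm:one}]\label{A}
One always has $m([C],B^\delta)\geq\len M_g(C,[C])$. The two numbers agree precisely when $M_g(C,[C])$ is a local complete intersection.
\end{theorem}

\begin{theorem}[Zhao; Theorem \ref{thm:two}]\label{B}
Consider a flat family $\cC^T\to T$ of integral projective curves with planar singularities, over a smooth base, whose fibre at $0\in T$ is $C$. If every other fibre has geometric genus $>g$, and the relative compactified Jacobian $\Jbar(\cC^T/T)$ is smooth, then
\[
m([C],B^\delta)=\len M_g(\cC^T,[C])\geq \len M_g(C,[C]).
\]
\end{theorem}

Here $[C]$ is the fibre class: the stable maps have degree one onto a fibre. The purpose of this note is to give a simpler proof of these two theorems.

\subsection*{Rational curves on K3 surfaces}
Zhao applies Theorem \ref{B} to the linear system of a rational curve $C$ on a K3 surface $S$, and deduces that $\chi(\Jbar_C)$ is the length of $M_0(S,[C])$ at the normalization of $C$ \cite[Corollary 1]{Z}. That deduction is independent of how Theorem \ref{B} is proved, and we do not repeat it.

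\subsection*{Idea of the proof}
As in \cite{FGS,Z}, we work on the space $M$ of stable maps to the fibres of the versal family. The argument of \cite{Z} combines Segre classes and intersection multiplicities with three imported results:
\begin{enumerate}
\item $M$ is the normalization of $B^\delta$, and is smooth \cite[F.2]{FGS}. This is proved there using Teissier's simultaneous normalization \cite{T}.
\item $B^\delta$ has codimension $g_a-g$, and its tangent cone is supported on the subspace given by the conductor \cite{DH}, \cite[D.2]{FGS}.
\item Smoothness of a relative compactified Jacobian amounts to transversality to that subspace \cite[B.3, C.5]{FGS}. This is proved there using Fitting ideals, matrix factorizations and local duality.
\end{enumerate}
We assume none of these. Near a singular point, $y$ acts on the normalization as a matrix over $\CC[[x]]$, and the equation of $C$ is its characteristic polynomial. Since matrices deform freely, $M$ is smooth, and Theorem \ref{A} follows by Nakayama's lemma. Differentiating the Cayley--Hamilton identity and taking a trace (Lemma \ref{lem:trace}) gives at once the parts of (2) and (3) that Theorem \ref{B} needs. What remains is a dimension count.

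Apart from textbook commutative algebra and deformation theory, we use the existence and properness of moduli of stable maps, and, for Theorem \ref{B}, the existence and irreducibility of compactified Jacobians.

Several ingredients are old. Lemma \ref{lem:mult} is the method of reductions of Northcott--Rees \cite{NR}. Recovering the equation as a determinant, and the local description of $M$, follow \cite[A.3, D.1, F.1]{FGS}. Testing adjointness by traces is Dedekind's theory of the different. The torsion of the normal sheaf, which appears in Lemma \ref{lem:dim}, was exploited by Arbarello--Cornalba (see \cite[Section 2]{DS}). The tangent space count for the Jacobian is that of \cite[B.3]{FGS}. Our contribution is Lemma \ref{lem:trace}, which treats arcs of maps and first-order deformations of sheaves together, and the short route to the theorems that it allows.

Section \ref{sec:mult} contains the one fact about multiplicities that we need. The theorems are proved in Section \ref{sec:main}.

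\section{Multiplicities}\label{sec:mult}

Let $(\cO,\fm)$ be a Noetherian local ring of dimension $d$, let $I$ be an $\fm$-primary ideal, and let $N$ be a finite $\cO$-module. Put
\[
e(I,N)=\lim_{i\to\infty}\frac{d!}{i^d}\,\len(N/I^iN).
\]
The multiplicity $m(0,X)$ of a scheme $X$ at a point $0$ is $e(\fm,\cO)$ for $\cO=\cO_{X,0}$.

\begin{lemma}\label{lem:mult}
Let $X$ be a reduced closed subscheme of a smooth complex variety $B$, and let $f\colon M\to X$ be finite and bijective, with $M$ smooth of dimension $d$. Fix $0\in X$, and let $R$ be the local ring of $M$ at $f^{-1}(0)$. Suppose that the differentials of $v_1,\dots,v_d\in\fm_{B,0}$ have no common zero on the tangent cone of $X$ at $0$ other than the origin. Then
\[
m(0,X)=\len R/(v_1,\dots,v_d).
\]
\end{lemma}

\begin{proof}
The ring $\cO=\cO_{X,0}$ is a subring of $R$, and $R$ is finite over it. Its rank is one, because $f$ is injective and the characteristic is zero. Put $I=(v_1,\dots,v_d)\cO$.

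By hypothesis, $\operatorname{gr}_\fm\cO/(dv_1,\dots,dv_d)$ vanishes in some degree $r+1$. By Nakayama's lemma $\fm^{r+1}=I\fm^r$, so $\fm^{i+r}\subset I^i\subset\fm^i$ for all $i$. This gives the first equality in
\[
e(\fm,\cO)=e(I,\cO)=e(I,R)=\len R/IR.
\]
The second holds because $R$ has rank one \cite[Theorem 14.8]{Mat}. The third holds because $IR$ is a parameter ideal in a regular local ring \cite[Theorem 17.11]{Mat}.
\end{proof}

The tangent cone has dimension $d$. So the lemma applies, in particular, to $d$ general linear combinations of local coordinates on $B$.

\section{Stable maps, traces, and compactified Jacobians}\label{sec:main}

\subsection{Versal families}
Fix a flat projective family $\cC\to B$ of integral curves with planar singularities, over a smooth variety, which is a versal deformation of $C$ at the point $0=[C]$. For example, take a neighbourhood of $[C]$ in the Hilbert scheme of a sufficiently positive embedding. Two versal bases differ by a smooth factor, so the choice does not affect $m([C],B^\delta)$. We shrink $B$ freely.

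Below, $A$ is a local Artinian $\CC$-algebra and $\beta\colon\Spec A\to B$ is centred at $0$. We write $\cC_\beta$ for the pulled-back curve. Versality is used in two standard ways.
\begin{itemize}
\item[(V1)] Any flat family of projective curves with central fibre $C$ is, \'etale locally on its base, pulled back from $\cC/B$.
\item[(V2)] Let $A'\to A$ be a surjection of local Artinian algebras. Any flat liftings to $A'$ of the complete local rings of $\cC_\beta$ at the singular points of $C$ are induced by an extension of $\beta$ to $\Spec A'$.
\end{itemize}
Property (V2) says that there are no local-to-global obstructions to deforming a reduced curve; see \cite[Section A]{FGS}.

All local constructions are made at every singular point $p$ of $C$, and we omit $p$ from the notation. Choose formal coordinates $x,y$ at $p$ such that $x$ vanishes identically on no branch of $C$. By Weierstrass preparation, $\cC$ is given at $p$ by a distinguished polynomial
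\[
F\in\widehat\cO_{B,0}[[x]][y],
\]
monic of some degree $n$ in $y$. Let $F_\beta$ be its pullback by $\beta$, and $F_0$ the equation of $C$. We write $F_x,F_y$ for the partial derivatives of $F_0$.

The normalization $\tO$ of $\CC[[x,y]]/(F_0)$ is a product of rings $\CC[[t]]$, one for each branch. On each branch we choose $t$ so that $x=t^\ell$ for some $\ell\geq1$, and a prime denotes $d/dt$. The module $\tO$ is free of rank $n$ over $\CC[[x]]$, and
\[
\tO[1/x]=\CC((x))[y]/(F_0).
\]
As $F_0$ is squarefree, $F_y$ is invertible in $\tO[1/x]$.

A \emph{parametrization} over $A$ is a pair $(x_A,y_A)$ of elements of $\tO\otimes A$ reducing to $(x,y)$. It makes $\tO\otimes A$ an $A[[x,y]]$-algebra.

\begin{lemma}\label{lem:char}
For any parametrization, $\tO\otimes A$ is free of rank $n$ over $A[[x]]$, and $1,y_A,\dots,y_A^{n-1}$ is a basis after inverting $x$. Hence the characteristic polynomial $P\in A[[x]][y]$ of $y_A$ is the only monic polynomial of degree $n$ that annihilates $y_A$.
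\end{lemma}

\begin{proof}
The first sentence is true for $A=\CC$. It follows for every $A$, because a map of flat $A$-modules that is bijective modulo the maximal ideal is bijective. The second sentence follows from the first and the Cayley--Hamilton theorem.
\end{proof}

\subsection{Moduli of stable maps}
Let $f\colon M\to B$ be the moduli space of genus $g$ stable maps of degree one onto a fibre of $\cC/B$. It is a Deligne--Mumford stack, proper over $B$, whose formation commutes with base change \cite{FP,AO}.

The domain of such a map has a component birational to the fibre, so the fibre has geometric genus at most $g$. If equality holds, that component is smooth, and any others form contracted rational trees, which stability forbids. The map is then the normalization of the fibre. In particular
\[
f^{-1}(0)=M_g(C,[C])
\]
has the single point $\nu$.

Smoothness of the domain is an open condition and $f$ is proper, so after shrinking $B$ all domains are smooth. The points of $M$ are then exactly the normalizations of the fibres of geometric genus $g$. These have no automorphisms. Thus $f$ is a finite injective morphism of schemes, with image $B^\delta$.

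\begin{lemma}\label{lem:smooth}
The lifts of $\beta$ to $M$ correspond to choices, at each singular point, of a parametrization with
\begin{equation}\label{eq:param}
F_\beta(x_A,y_A)=0,
\end{equation}
taken up to $A$-automorphisms of $\tO\otimes A$ that reduce to the identity. Moreover, $M$ is smooth at $\nu$.
\end{lemma}

\begin{proof}
A deformation $\mu\colon\Sigma\to\cC_\beta$ of $\nu$ is finite, and is an isomorphism away from the singular points. It is therefore determined by the completed stalks of the algebra $\mu_*\cO_\Sigma$ at those points. Since $\Sigma$ is smooth over $A$, such a stalk is isomorphic to $\tO\otimes A$, and we obtain a solution of \eqref{eq:param}.

Conversely, by Lemma \ref{lem:char} a solution exhibits $\tO\otimes A$ as an overring of finite colength of $\widehat\cO_{\cC_\beta,p}=A[[x]][y]/(F_\beta)$, inside its total ring of fractions. Such overrings correspond to those of $\cO_{\cC_\beta,p}$. Together they define a finite $\cO_{\cC_\beta}$-algebra, flat over $A$, whose spectrum is a deformation of $\nu$.

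For smoothness, take a solution over $A$ and a surjection $A'\to A$. Lift $x_A,y_A$ arbitrarily to $\tO\otimes A'$, and let $P$ be the characteristic polynomial of the lift of $y_A$. By Lemma \ref{lem:char}, $P$ reduces to $F_\beta$. So $A'[[x]][y]/(P)$ is a flat lifting of $\widehat\cO_{\cC_\beta,p}$, and it maps to $\tO\otimes A'$. By (V2), these liftings are induced by an extension of $\beta$. We have thus lifted the given $A$-point of $M$ to $A'$.
\end{proof}

Shrinking $B$ once more, we may take $M$ to be smooth, of dimension $d$ say. Then Lemma \ref{lem:mult} applies to $f\colon M\to B^\delta$, with $R=\cO_{M,\nu}$.

\subsection{Traces and compactified Jacobians}
This subsection is needed only for Theorem \ref{B}. For $w\in T_0B$, let $G_w\in\CC[[x]][y]$ be the derivative of $F$ in the direction $w$. Define the linear subspace
\[
V=\{\,w\in T_0B : G_w\,x'/F_y\in\tO\text{ at every singular point}\,\}.
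\]
This is the classical adjoint condition, that $G_w\,dx/F_y$ be regular on the normalization.

\begin{lemma}\label{lem:trace}
Let $k\geq1$, $A=\CC[s]/(s^{k+1})$ and $G\in\CC[[x]][y]$. Let $N$ be an $A$-flat module over $A[[x,y]]/(F_0+s^kG)$ with $N/sN=\tO$. Suppose that multiplication by each $h\in\tO$ lifts to an endomorphism of the module $N/s^kN$. Then $G\,x'/F_y\in\tO$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:char}, $N$ is free of rank $n$ over $A[[x]]$. Fix a basis, let $Y$ be the matrix of $y$, and write $F_0=\sum_j c_j(x)y^j$. Differentiating $F_0(x,Y)+s^kG(x,Y)=0$ with respect to $s$ gives
\[
\sum_j c_j\sum_{a+b=j-1}Y^a\,\dot Y\,Y^b+ks^{k-1}G(x,Y)\equiv0\pmod{s^k}.
\]
Let $H$ be the matrix of a lift of $h$. After inverting $x$, the matrix $H\,F_y(x,Y)^{-1}$ is defined modulo $s^k$ and commutes with $Y$. Multiply by it and take traces. By cyclicity of the trace,
\[
\tr(H\dot Y)+ks^{k-1}\tr(hG/F_y)\equiv0\pmod{s^k},
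\]
where the second trace is that of $\tO[1/x]$ over $\CC((x))$. The first term has no pole in $x$. Hence $\tr(hG/F_y)\in\CC[[x]]$ for every $h\in\tO$.

Suppose $G/F_y$ had a pole of order at least $\ell$ on a branch $x=t^\ell$. We could choose $h$ so that $hG/F_y$ is $1/x$ on that branch and $0$ on the others, and its trace would be $\ell/x$. So any pole has order at most $\ell-1$, and is cancelled by $x'=\ell t^{\ell-1}$.
\end{proof}

Let $\pi\colon J\to B$ be the relative compactified Jacobian \cite{AK}, parametrizing torsion-free sheaves of rank one and Euler characteristic $1-g$ on the fibres. It contains the point $z=[\nu_*\cO_{\widetilde C}]$. The choice of Euler characteristic is harmless: \'etale locally on the base it can be changed by twisting with a section through the smooth locus.

\begin{corollary}\label{cor:V}
The subspace $V$ contains
\begin{enumerate}
\item[(a)] the image of $d\pi\colon T_zJ\to T_0B$;
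\item[(b)] the support of the tangent cone of $B^\delta$ at $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A tangent vector at $z$ with image $w$ is a flat deformation of $\nu_*\cO_{\widetilde C}$ on the first-order deformation of $C$ given by $w$. Apply Lemma \ref{lem:trace} to its completed stalks, with $k=1$ and $G=G_w$. For $k=1$ the condition on endomorphisms is automatic.

(b) A line in the tangent cone is a point of the exceptional divisor of the blow-up of $B^\delta$ at $0$. Choose an irreducible curve in the blow-up through this point, not contained in the divisor. Since $f$ is finite and surjective, a branch of this curve lifts to $M$ after a finite cover. We obtain an arc $\Spec\CC[[s]]\to M$ whose image in $B$ is $s^kw+O(s^{k+1})$ in local coordinates, where $k\geq1$ and $w$ spans the line.

Truncate the arc to $A=\CC[s]/(s^{k+1})$. Then $F_\beta=F_0+s^kG_w$, and by Lemma \ref{lem:smooth} the ring $N=\tO\otimes A$ is an algebra over $A[[x,y]]/(F_\beta)$. Multiplication by $h$ lifts to multiplication by $h\otimes1$, so Lemma \ref{lem:trace} gives $w\in V$.
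\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim V\leq d$.
\end{lemma}

\begin{proof}
Put $Q=\tO^{\oplus2}/\tO\cdot(x',y')$. We take $Q$ and $\tO$ to be summed over the singular points. Apply Lemma \ref{lem:smooth} with $A=\CC[s]/(s^2)$ and parametrizations $(x+sa,\,y+sb)$. It identifies $T_\nu M$ with the space of $(w,[a,b])\in T_0B\oplus Q$ such that
\[
G_w+aF_x+bF_y=0\quad\text{in }\tO.
\]
Multiply by $x'/F_y$ and use $F_xx'+F_yy'=0$. The equation becomes
\[
G_w\,x'/F_y+\kappa[a,b]=0,\qquad\text{where }\kappa\colon Q\to\tO,\quad\kappa[a,b]=bx'-ay'.
\]
Therefore
\[
d=\dim\ker\kappa+\dim\ker(V\to\coker\kappa)\geq\dim\ker\kappa+\dim V-\dim\coker\kappa.
\]
On each branch write $(x',y')=t^r\xi$, where one entry of $\xi$ is a unit. On that branch $\ker\kappa=\CC[[t]]\xi/t^r\CC[[t]]\xi$ and $\coker\kappa=\CC[[t]]/(t^r)$. Both have dimension $r$.
\end{proof}

\subsection{The multiplicity of the stratum}

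\begin{thm}[Theorem \ref{A}]\label{thm:one}
We have $m([C],B^\delta)\geq\len M_g(C,[C])$, with equality precisely when $M_g(C,[C])$ is a local complete intersection.
\end{thm}

\begin{proof}
Let $\fa\subset R$ be the ideal generated by local coordinates of $B$ at $0$, so that $M_g(C,[C])=\Spec R/\fa$. Let $v_1,\dots,v_d$ be general linear combinations of these coordinates. By Lemma \ref{lem:mult},
\[
m([C],B^\delta)=\len R/(v_1,\dots,v_d)\geq\len R/\fa,
\]
and equality means that $\fa=(v_1,\dots,v_d)$. In that case $R/\fa$ is a complete intersection.

Conversely, suppose that $R/\fa$ is a complete intersection. As $R$ is regular, $\fa$ is generated by $d$ elements \cite[Theorem 21.2]{Mat}. The vector space $\fa/\fm_R\fa$ then has dimension at most $d$, and it is spanned by the coordinates. Hence it is spanned by $d$ general combinations of them, and $\fa=(v_1,\dots,v_d)$ by Nakayama's lemma.
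\end{proof}

For the second theorem we use the result of Altman--Iarrobino--Kleiman \cite{AIK} and Rego \cite{R}: \emph{the compactified Jacobian of an integral projective curve with planar singularities is irreducible, of dimension $g_a$.}

\begin{thm}[Theorem \ref{B}]\label{thm:two}
Let $\cC^T\to T$ be as in Theorem \ref{B}. Then
\[
m([C],B^\delta)=\len M_g(\cC^T,[C])\geq\len M_g(C,[C]).
\]
\end{thm}

\begin{proof}
By the genus hypothesis, $\nu$ is the only point of $M_g(\cC^T,[C])$, so we may replace $T$ by an \'etale neighbourhood of $0$. By (V1) the family is then pulled back along a map $T\to B$. Replace $B$ by $T\times B$, which is again a versal base, and $T$ by the graph of this map. Now $T$ is a smooth closed subvariety of $B$ of some codimension $c$, cut out near $0$ by functions $v=(v_1,\dots,v_c)$.

A deformation $\Sigma$ of $\widetilde C$ over $A$ has $H^0(\cO_\Sigma)=A$. So for any deformation $\Sigma\to\cC^T$ of $\nu$, the composite $\Sigma\to T$ factors uniquely through $\Spec A$. It follows that
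\begin{equation}\label{eq:fibre}
M_g(\cC^T,[C])=M\times_BT=\Spec R/(v_1,\dots,v_c).
\end{equation}
This scheme contains $M_g(C,[C])$, which proves the inequality. It is zero-dimensional, so $d\leq c$.

Next consider $J_T=\pi^{-1}(T)$, which is cut out in $J$ by $v\circ\pi$. It is smooth at $z$, and the fibre $\pi^{-1}(0)$ has dimension $g_a$, so
\[
\dim T_zJ_T=\dim_zJ_T\leq\dim T+g_a.
\]
The line bundles form an open subset of $J$, smooth over $B$ of relative dimension $g_a$. Its closure contains $z$, because $\pi^{-1}(0)$ is irreducible. Hence
\[
\dim T_zJ\geq\dim B+g_a.
\]
Since $T_zJ_T$ is the kernel of $dv\circ d\pi\colon T_zJ\to\CC^c$, this map has rank at least $c$, and so is onto. By Corollary \ref{cor:V}(a), $dv$ maps $V$ onto $\CC^c$. Together with Lemma \ref{lem:dim}, this gives
\[
c\leq\dim V\leq d\leq c.
\]
Thus $c=d$, and $dv$ is injective on $V$. By Corollary \ref{cor:V}(b), $dv$ vanishes on the tangent cone of $B^\delta$ only at the origin. Lemma \ref{lem:mult} and \eqref{eq:fibre} now give
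\[
m([C],B^\delta)=\len R/(v_1,\dots,v_d)=\len M_g(\cC^T,[C]).\qedhere
\]
\end{proof}

\begin{remark}
Smoothness of $\Jbar(\cC^T/T)$ was used only at the point $z$. Also, the tangent cone of $B^\delta$ has dimension $d$, so Corollary \ref{cor:V}(b) and Lemma \ref{lem:dim} show that its support equals $V$. This recovers the description of the tangent cone due to Diaz--Harris \cite{DH}.
\end{remark}

\end{document}
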